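\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\newcommand{\sumstar}{\sideset{}{^{*}}\sum}
\newcommand{\chibar}{\overline{\chi}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{{\varepsilon}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{propositionA}{Proposition A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Critical zeros without a mollifier]
{Critical zeros of Dirichlet $L$-functions without a mollifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use a weighted form of Lamzouri's inequality and the orthogonality of
characters to give a short proof of the theorem of Conrey, Iwaniec and
Soundararajan on simple critical zeros of Dirichlet $L$-functions. The proof
gives the proportion $2/3-\eps$ for each large modulus.
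\end{abstract}

\maketitle

\section{Introduction}

At least $56\%$ of the zeros in the family of Dirichlet $L$-functions are simple
and lie on the line $\Re s=1/2$. We give a short proof of this theorem of Conrey,
Iwaniec and Soundararajan \cite{CIS1}, using only textbook facts.

Here is the precise statement. For a primitive character $\chi\pmod q$, let
$N(T,\chi)$ count with multiplicity the zeros $\rho=\beta+i\gamma$ of $L(s,\chi)$
with $0<\beta<1$ and $|\gamma|\le T$. Classically
\begin{equation}\label{count}
N(T,\chi)=\frac{T}{\pi}\log\frac{qT}{2\pi e}+O(\log qT),\qquad T\ge3.
\end{equation}
Let $N_0'(T,\chi)$ count those among them which are simple and have $\beta=1/2$.
Fix a smooth function $\Psi\ge0$ with compact support in $(0,\infty)$ and set
\[
\mathcal N(T,Q)=\sum_q\frac{\Psi(q/Q)}{\varphi(q)}\sumstar_{\chi\,(\mathrm{mod}\,q)}N(T,\chi),
\]
the inner sum being over the $\varphi^*(q)$ primitive characters. Define
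$\mathcal N_0'(T,Q)$ from $N_0'(T,\chi)$ in the same way.

\begin{theorem}\label{theorem1}
Let $\eps>0$. If $q$ is large in terms of $\eps$ and
$\log q\le T\le\exp\sqrt{\log q}$, then
\begin{equation}\label{single}
\sumstar_{\chi\,(\mathrm{mod}\,q)}N_0'(T,\chi)\ge
\Big(\frac23-\eps\Big)\sumstar_{\chi\,(\mathrm{mod}\,q)}N(T,\chi).
\end{equation}
In particular, if $A\ge6$, $Q$ is large in terms of $A$, and
$(\log Q)^6\le T\le(\log Q)^A$, then
\begin{equation}\label{family}
\mathcal N_0'(T,Q)\ge\frac{14}{25}\,\mathcal N(T,Q).
\end{equation}
\end{theorem}

The bound \eqref{family} is Theorem 1 of \cite{CIS1}. It was obtained there by
Levinson's method \cite{Le}, with a mollifier of length $q^{1-\eps}$ whose
off-diagonal terms require the asymptotic large sieve \cite{CIS2}. Along the
same route Sono \cite{S} reached $60.44\%$.

We follow another line of work. Montgomery \cite{M} showed by pair correlation
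that, on the Riemann Hypothesis, two thirds of the zeros of $\zeta(s)$ are
simple. His mean value was made unconditional by Aryan \cite{A} and by Baluyot,
Goldston, Suriajaya and Turnage-Butterbaugh \cite{BGST}. An argument found by
Claude, and verified and published by Alp\"oge and Furman \cite{AF}, shows that
such a mean value detects simple critical zeros without any hypothesis. It applies
a rank--trace inequality to a matrix sampled from Weil's Hermitian form. Lamzouri
\cite{La} then replaced the matrix by an inequality in Hilbert space, which he
combined with \cite{BGST}.

Those proofs treat a fixed $L$-function as $T\to\infty$. In our range there is
a further obstacle. A zero off the line may enter the relevant sums with a factor
as large as a power of $q$, while the main term may be only a power of $\log q$.
The errors made in cutting off at height $T$ then exceed the main term. For prime
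moduli Hua and Yang \cite{HY2} (see also \cite{HY1}) overcame this, carrying out a
suggestion in an early version of \cite{AF}. They use the matrix method with
Gevrey test functions, tail bounds in the nuclear norm and estimates for the end
effects of sampling. Prime moduli carry a vanishing share of the weight in
\eqref{family}, so their result does not imply it.

Our way around the obstacle is to attach an entire weight to the zeros
themselves. From now on $q\not\equiv2\pmod4$ is large (for $q\equiv 2\pmod 4$
there are no primitive characters), $0<\theta<1$ is fixed, and
\begin{equation}\label{range}
\ell=\log q,\qquad \ell\le T\le e^{\sqrt\ell},\qquad H=T-\sqrt\ell,\qquad U=\theta\ell .
\end{equation}
Implied constants depend at most on $\theta$. The weight is
\begin{equation}\label{weight}
w(z)=\frac1{\sqrt\pi}\int_{-H}^{H}e^{-(z-t)^2}\,dt .
\end{equation}
It satisfies $w(\bar z)=\overline{w(z)}$, and $0\le w\le1$ on $\R$. Write each
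zero with $0<\beta<1$ as $\rho=\frac12+iz$. Thus $\Re z=\gamma$,
$|\Im z|<\frac12$, and $z$ is real exactly when $\rho$ is critical. Put
\begin{equation}\label{F}
F_\chi(u)=\sum_{|\gamma|\le T}w(z)e^{izu},
\end{equation}
with the zeros repeated according to multiplicity. We measure this sum in the norm
\begin{equation}\label{norm}
\|F\|^2=\frac2{U^2}\int_0^U(U-u)|F(u)|^2\,du .
\end{equation}

\begin{theorem}\label{theorem2}
Assume \eqref{range} and let $c(\theta)=1/\theta+\theta/3$. For every primitive
$\chi\pmod q$ we have
\begin{equation}\label{first}
F_\chi(0)=\frac{T\ell}{\pi}+O(T\sqrt\ell),
\end{equation}
and on average
\begin{equation}\label{second}
\frac1{\varphi^*(q)}\sumstar_{\chi\,(\mathrm{mod}\,q)}\|F_\chi\|^2
\le c(\theta)\frac{T\ell}{\pi}+O(T\sqrt\ell).
\end{equation}
\end{theorem}

Let us deduce Theorem \ref{theorem1}. By the functional equation, $\rho$ and
$1-\bar\rho$ are zeros of the same order, so the points $z$ in \eqref{F} are
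symmetric under conjugation. Proposition A, proved in the Appendix, therefore gives
\[
N_0'(T,\chi)\ge4F_\chi(0)-2N(T,\chi)-\|F_\chi\|^2 .
\]
By \eqref{count} we have $N(T,\chi)=T\ell/\pi+O(T\sqrt\ell)$. Summing over $\chi$
and inserting Theorem \ref{theorem2}, we obtain
\[
\sumstar_{\chi\,(\mathrm{mod}\,q)}N_0'(T,\chi)\ge
\big(2-c(\theta)+O(\ell^{-1/2})\big)\sumstar_{\chi\,(\mathrm{mod}\,q)}N(T,\chi).
\]
As $2-c(\theta)\to2/3$ when $\theta\to1$, this proves \eqref{single}. Every modulus
in \eqref{family} has $q\asymp Q$, so for large $Q$ the height $T$ lies in the range
of \eqref{single}. Multiplying \eqref{single} with $\eps=1/10$ by
$\Psi(q/Q)/\varphi(q)$ and summing over $q$ gives \eqref{family}.

\begin{remark}
The shape of the inequality in Proposition A comes from \cite{AF}, and its proof
by Gram--Schmidt and Bessel's inequality is adapted from \cite[Proposition 2.1]{La},
where $w=1$. Lemma \ref{explicit} is a smoothed form of Landau's explicit formula,
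and Gaussian weights on zeros occur in this connection in \cite{A}. Three
things shorten the argument here. First, the counting inequality admits complex
weights. The cut-off in height then costs only the Gaussian tail \eqref{tail}, and
no test function has to be constructed. Secondly, we orthogonalize one exponential
from each conjugate pair first, which makes the off-line zeros drop out of the later
coefficients identically. Thirdly, $\log q$ is treated as the first coefficient
of the series over primes, so a single use of orthogonality handles both
main terms and their cross term. No pair correlation theorem, large sieve, density
estimate or zero-free region inside the critical strip is used.
\end{remark}

\begin{remark}
We make no claim to the best constant. Hua and Yang have $0.6725$ for prime moduli,
and a remark in \cite{AF} states $0.811$ for a smooth average over moduli. Nor do we
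treat the other statements of \cite{CIS1}, namely the mollified moment, which
is not needed here, and the supplement on $GL_2$ and $GL_3$ twists.
\end{remark}

\section{Estimates for $w(z)$}\label{section2}

For real $x,y$ with $|y|\le1$ we have
\begin{equation}\label{cutoff}
w(x+iy)=\mathbf 1_{[-H,H]}(x)+O\big(e^{-(|x|-H)^2}\big).
\end{equation}
Indeed, the integrand in \eqref{weight} has modulus at most $e^{1-(x-t)^2}$, and
$\int_d^\infty e^{-t^2}dt\le e^{-d^2}$ for $d\ge0$. This settles the case $|x|>H$.
For $|x|\le H$ apply the same bounds to $1-w$, which is given by \eqref{weight}
with the integral taken over $|t|>H$.

By \eqref{count} there are $O(\log (q(|t|+2)))$ zeros with $|\gamma-t|\le1$. Hence
\eqref{cutoff} gives $F_\chi(0)=N(H,\chi)+O(\ell)$, and \eqref{first} follows from
\eqref{count} and \eqref{range}.

Next let $0\le u\le U$ and $|\gamma|>T$. Then $|e^{izu}|\le e^{\ell/2}$ and
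$(|\gamma|-H)^2\ge\ell+(|\gamma|-T)^2$. Therefore
\begin{equation}\label{tail}
\sum_{|\gamma|>T}|w(z)e^{izu}|\ll e^{-\ell/2}\sum_{|\gamma|>T}e^{-(|\gamma|-T)^2}
\ll\ell e^{-\ell/2}\ll1 .
\end{equation}

Finally, $w$ is the convolution of an indicator function with a Gaussian, so its
Fourier transform is
\begin{equation}\label{g}
g(v)=\frac1{2\pi}\int w(z)e^{izv}\,dz=\frac{\sin Hv}{\pi v}\,e^{-v^2/4}.
\end{equation}
By \eqref{cutoff} the integral may be taken along any horizontal line with
$|\Im z|\le1$. The function $g$ is real and even. Since
$\int_\R(\sin Hv/\pi v)^2dv=H/\pi$, we see from \eqref{g} that
\begin{equation}\label{gbounds}
|g(v)|\le Te^{-v^2/4},\qquad \int_\R g(v)^2\,dv\le\frac T\pi,\qquad
\int_\R|v|^3g(v)^2\,dv\ll1 .
\end{equation}

\section{Passing from zeros to primes}\label{section3}

Put $c_1=\ell$ and $c_n=-\Lambda(n)$ for $n\ge2$, and let
\[
D_\chi(u)=\sum_{n\ge1}\frac{c_n\chi(n)}{\sqrt n}\,g(u-\log n).
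\]

\begin{lemma}\label{explicit}
For every primitive $\chi\pmod q$ we have $\|F_\chi-D_\chi\|^2\ll T$.
\end{lemma}

\begin{proof}
Let $0\le u\le U$. With $s=\frac12+iz$, consider
\begin{equation}\label{contour}
\frac1{2\pi i}\Big(\int_{\Re s=3/2}-\int_{\Re s=-1/2}\Big)
\frac{L'}{L}(s,\chi)\,w(z)e^{izu}\,ds .
\end{equation}
There are arbitrarily large $t$ such that $(L'/L)(\sigma\pm it,\chi)\ll\log^2qt$
for $-1\le\sigma\le2$ (see \cite[\S19]{D}). So by \eqref{cutoff} the expression
\eqref{contour} is the sum of the residues between the two lines. The trivial zero
$s=0$, present for even $\chi$, contributes $w(i/2)e^{-u/2}\ll1$. By \eqref{tail}
the sum of the residues is thus $F_\chi(u)+O(1)$.

On $\Re s=3/2$ we insert $(L'/L)(s,\chi)=-\sum\Lambda(n)\chi(n)n^{-1/2-iz}$ and
integrate termwise. By \eqref{g} this yields the terms $n\ge2$ of $D_\chi(u)$.

On $s=-\frac12+it$ we use the functional equation. With $\nu\in\{0,1\}$ defined
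by $\chi(-1)=(-1)^\nu$, it reads
\[
-\frac{L'}{L}(s,\chi)=\log\frac q\pi
+\frac12\frac{\Gamma'}{\Gamma}\Big(\frac{s+\nu}2\Big)
+\frac12\frac{\Gamma'}{\Gamma}\Big(\frac{1-s+\nu}2\Big)
+\frac{L'}{L}(1-s,\chibar).
\]
By Stirling's formula the right side is $\ell+r(t)$ with $r(t)\ll\log(|t|+2)$. The
constant $\ell$ yields $\ell g(u)$, which is the term $n=1$ of $D_\chi(u)$.
Altogether
\[
F_\chi(u)-D_\chi(u)=\frac{e^{-u}}{2\pi}\int_\R r(t)w(t+i)e^{itu}\,dt+O(1).
\]
As $e^{-u}\le1$, Plancherel's theorem and \eqref{cutoff} give
\[
\int_0^U|F_\chi(u)-D_\chi(u)|^2du\ll\int_\R|r(t)w(t+i)|^2dt+U
\ll T\log^2T+\ell\ll T\ell .
\]
It remains to note that the weight in \eqref{norm} is at most $2/U\ll1/\ell$.
\end{proof}

\section{Averaging over the characters}\label{section4}

The off-diagonal terms can be estimated trivially.

\begin{lemma}\label{orthogonal}
For $0\le u\le U$ we have
\[
\frac1{\varphi^*(q)}\sumstar_{\chi\,(\mathrm{mod}\,q)}|D_\chi(u)|^2
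\le\sum_{n\ge1}\frac{c_n^2}{n}\,g(u-\log n)^2+O(1).
\]
\end{lemma}

\begin{proof}
Write $D_\chi(u)=\sum b_n\chi(n)$ with $b_n=c_nn^{-1/2}g(u-\log n)$, and let
$X=e^u$, so that $1\le X\le q^\theta$. With $v=\log(X/n)$, the first bound in
\eqref{gbounds} gives
\[
|b_n|\le(2\ell+|v|)\,TX^{-1/2}e^{v/2-v^2/4}
\ll\ell TX^{-1/2}\min\big(1,(X/n)^3\big).
\]
Hence $\max|b_m|\ll\ell TX^{-1/2}$ and $\sum n|b_n|\ll\ell TX^{3/2}$.

Open the square. The terms $m=n$ contribute at most $\sum b_n^2$ to the average.
For the others we use the orthogonality relation (see \cite[Chapter 3]{IK})
\[
\sumstar_{\chi\,(\mathrm{mod}\,q)}\chi(m)\chibar(n)
=\sum_{d\mid(q,\,m-n)}\varphi(d)\mu(q/d)\qquad\text{if }(mn,q)=1,
\]
the left side being zero if $(mn,q)>1$. Given $n$ and $d$, at most $n/d$ positive
integers $m<n$ are congruent to $n$ modulo $d$. So the terms $m\ne n$ contribute
at most
\begin{equation}\label{off}
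\frac{2\tau(q)}{\varphi^*(q)}\max_m|b_m|\sum_nn|b_n|
\ll\frac{\tau(q)}{\varphi^*(q)}\,\ell^2T^2q^\theta ,
\end{equation}
where $\tau$ is the divisor function. The function $\varphi^*$ is multiplicative,
with $\varphi^*(p)=p-2$ and $\varphi^*(p^k)=p^{k-2}(p-1)^2$ for $k\ge2$. Thus
$\varphi^*(p^k)\ge p^k/4$ unless $p^k=2$, and so $\varphi^*(q)\ge q/\tau(q)^2$.
Since $\tau(q)$, $\ell$ and $T$ are all $q^{o(1)}$ and $\theta<1$, the right side
of \eqref{off} is $O(1)$.
\end{proof}

\section{Summing the diagonal}\label{section5}

We integrate Lemma \ref{orthogonal} against the weight in \eqref{norm}, which has
total mass $1$. By \eqref{gbounds} the term $n=1$ contributes at most
\[
\frac{2\ell^2}{U}\int_0^\infty g(u)^2\,du\le\frac1\theta\cdot\frac{T\ell}\pi .
\]
In the terms $n\ge2$ we use $c_n^2\le\Lambda(n)\log n$, extend the integral to all
$u\le U$ by positivity, and substitute $u=v+\log n$. They contribute at most
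\begin{equation}\label{diag}
\frac2{U^2}\int_\R g(v)^2R(U-v)\,dv,\qquad
R(y)=\sum_{n\le e^y}\frac{\Lambda(n)}{n}(\log n)(y-\log n).
\end{equation}
Mertens' formula $\sum_{n\le x}\Lambda(n)/n=\log x+O(1)$ and partial summation give
\[
R(y)=\int_0^yt(y-t)\,dt+O(y^2)=\frac{y^3}6+O(y^2),\qquad y\ge0 .
\]
As $R$ is non-decreasing, $R(U-v)\le R(U+|v|)=U^3/6+O(U^2(1+|v|^3))$. By
\eqref{gbounds} the contribution \eqref{diag} is therefore at most
$(\theta/3)T\ell/\pi+O(T)$. Adding the two contributions, we get
\[
\frac1{\varphi^*(q)}\sumstar_{\chi\,(\mathrm{mod}\,q)}\|D_\chi\|^2
\le c(\theta)\frac{T\ell}\pi+O(T).
\]
Lemma \ref{explicit} gives $\|F_\chi\|^2\le\|D_\chi\|^2+O(\sqrt T\,\|D_\chi\|+T)$,
and by Cauchy's inequality the average of $\|D_\chi\|$ is $O(\sqrt{T\ell})$. This
proves \eqref{second}, and with it Theorem \ref{theorem2}.

\appendix
\section{Lamzouri's inequality with weights}

The following statement involves no arithmetic.

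\begin{propositionA}
Let $Z$ be a multiset of $N$ complex numbers in which $z$ and $\bar z$ always have
the same multiplicity, and let $S$ be the number of its real points of multiplicity
one. Let $w\colon\C\to\C$ satisfy $w(\bar z)=\overline{w(z)}$, and $0\le w\le1$ on
$\R$. Put $F(u)=\sum_{z\in Z}w(z)e^{izu}$. Then for any $U>0$, with the norm
\eqref{norm},
\[
S\ge4F(0)-2N-\|F\|^2 .
\]
\end{propositionA}

\begin{proof}
Give $L^2[0,U]$ the inner product $\langle f,h\rangle=U^{-1}\int_0^Uf\bar h$ and let
$e_z(x)=e^{izx}$. These functions are linearly independent, and
$\langle e_z,e_{\bar z}\rangle=1$ for every $z\in\C$.

List the distinct points of $Z$ in three groups. First come the multiple real
points and the points of the upper half-plane, $B$ in all. Next come the $S$ simple
real points, and last the points of the lower half-plane. A point of the first
group is either repeated or accompanied by its conjugate, so
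\begin{equation}\label{A1}
2B+S\le N .
\end{equation}
Apply the Gram--Schmidt process to the $e_z$ in this order, getting an orthonormal
basis $f_1,f_2,\dots$ of their span. Each $f_j$ is orthogonal to the first $j-1$
exponentials. Put
\begin{equation}\label{A2}
\begin{split}
a_j&=\frac1{U^2}\int_0^U\!\!\int_0^UF(x-y)\overline{f_j(x)}f_j(y)\,dx\,dy\\
&=\sum_{z\in Z}w(z)\langle e_z,f_j\rangle\langle f_j,e_{\bar z}\rangle .
\end{split}
\end{equation}
The symmetry $z\mapsto\bar z$ shows that $a_j$ is real and that
$F(-u)=\overline{F(u)}$. The functions $f_j(x)\overline{f_j(y)}$ are orthonormal on
$[0,U]^2$ for the measure $U^{-2}dx\,dy$, so Bessel's inequality gives
\begin{equation}\label{A3}
\sum_ja_j^2\le\frac1{U^2}\int_0^U\!\!\int_0^U|F(x-y)|^2\,dx\,dy=\|F\|^2 .
\end{equation}
By Parseval's identity in the span of the $e_z$,
\begin{equation}\label{A4}
\sum_ja_j=\sum_{z\in Z}w(z)\langle e_z,e_{\bar z}\rangle=F(0).
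\end{equation}

Now let $j>B$. Unless $z$ is simple and real, one of $z,\bar z$ belongs to the first
group, and the term of $z$ in \eqref{A2} vanishes. Thus
\[
a_j=\sum_{z\text{ simple, real}}w(z)\,|\langle e_z,f_j\rangle|^2 .
\]
For $j>B+S$ these terms vanish too. For real $z$ the vector $e_z$ has length one
and $w(z)\le1$. Using Bessel's inequality again, we conclude that
\begin{equation}\label{A5}
a_j=0\quad\text{for }j>B+S,\qquad\qquad\sum_{j>B}a_j\le S .
\end{equation}
Since $a^2\ge4a-4$ and $a^2\ge2a-1$ for real $a$, it follows from \eqref{A3},
\eqref{A4} and \eqref{A5} that
\begin{align*}
\|F\|^2&\ge\sum_{j\le B}(4a_j-4)+\sum_{B<j\le B+S}(2a_j-1)\\
&=4F(0)-2\sum_{j>B}a_j-4B-S\ \ge\ 4F(0)-2(2B+S)-S .
\end{align*}
An appeal to \eqref{A1} finishes the proof.
\end{proof}

\end{document}
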